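\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\La}{{\mathcal L}_a}
\newcommand{\Ne}{{\mathcal N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Time decay with dipole type potentials]{On the time decay of solutions
to Schr\"odinger equations with dipole type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger propagator with potential $-a(x/|x|)|x|^{-2}$ in $\R^N$ is
shown to obey the free pointwise bound, up to the weight dictated by the
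behavior of solutions at the pole. In dimensions three and four this holds for
every bounded $a$ for which the operator is nonnegative. For $N\geq5$ it holds
if $a$ has $(N-4)/2$ derivatives, and it fails generically in every lower
H\"older class.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

An electron in the field of a point-like polar molecule, oriented along the
unit vector ${\mathbf d}$, obeys in suitable units the equation
$$
i\partial_tu=-\Delta u-\frac{\lambda\,(x\cdot{\mathbf d})}{|x|^3}\,u,
$$
see \cite{LL}. Its Hamiltonian belongs to the scale invariant family
$$
\La:=-\Delta-\frac{a(x/|x|)}{|x|^2}\quad\text{in }\R^N,\qquad N\geq3,\quad
a\in L^\infty(\Sp^{N-1};\R).
$$
Let $\mu_1$ be the first eigenvalue of $-\Delta_{\Sp^{N-1}}-a$ and $\psi_1>0$
its normalized eigenfunction. The operator $\La$ is nonnegative exactly when
\begin{equation}\label{eq:pos}
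\mu_1\geq-\Big(\frac{N-2}2\Big)^2.
\end{equation}
In this case we identify $\La$ with its Friedrichs extension and set
$$
\sigma:=-\frac{N-2}2+\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_1}.
$$
Under the strict inequality, Felli, Marchini and Terracini \cite{FMT} proved
that positive $H^1$-solutions of the stationary equation behave at the pole
like a multiple of $|x|^\sigma\psi_1(x/|x|)$. They proposed this as the
starting point for a qualitative theory of these operators.

We study the corresponding dynamical question: does $e^{-it\La}$ decay
pointwise like the free flow, apart from this local behavior? Strichartz
estimates are known \cite{BPST}, but they give no pointwise decay. The standard
perturbative theory does not apply either, since the potential is outside the
Kato class both at the origin and at infinity.

The problem was formulated by Fanelli, Felli, Fontelos and Primo \cite{FFFP1},
who also allow magnetic potentials. They solved it for constant $a\leq0$ in
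dimension three, and later for Lipschitz coefficients in the plane
\cite{FFFP2}; see also \cite{FGK}. Constant coefficients in higher dimensions
are treated in \cite{MSZ,Taira}. Jia and Zhang obtained pointwise estimates on
cones by parametrix constructions, first without conjugate points within
distance $\pi$ \cite{JZ1}, which excludes the round sphere, and then allowing
such points \cite{JZ2}. Their constructions use smooth coefficients, and we
claim no priority for smooth $a$. To our knowledge, the problem was open for the
class $a\in L^\infty$ of \cite{FMT} in every dimension $N\geq3$, and the
regularity it requires was unknown. We settle both points.

\begin{Theorem}\label{t:1}
Let $N\geq3$ and let $a\in L^\infty(\Sp^{N-1};\R)$ satisfy \eqref{eq:pos}. If
$N\geq5$, assume in addition that $a\in C^{(N-4)/2}(\Sp^{N-1})$. Then there is
$C>0$ such that, for all $t\neq0$ and $x,y\in\R^N\setminus\{0\}$,
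\begin{equation}\label{eq:main}
\big|e^{-it\La}(x,y)\big|\leq \frac C{|t|^{N/2}}\,
\bigg(\min\Big\{1,\frac{|x||y|}{|t|}\Big\}\bigg)^{\sigma}.
\end{equation}
\end{Theorem}

No smallness or sign condition is imposed on $a$, and the critical coupling is
included. The weight is exact, see \eqref{eq:small}. The theorem also
determines the full range of $L^p$ decay.

\begin{Corollary}\label{c:1}
Under the assumptions of Theorem \ref{t:1}, let $2\leq p\leq\infty$. The estimate
$$
\|e^{-it\La}\|_{L^{p'}\to L^p}\leq C|t|^{-N(\frac12-\frac1p)}
$$
holds if and only if $\sigma\geq0$ or $p<N/|\sigma|$. If $\sigma>0$, then also
$\big\||x|^{-\sigma}e^{-it\La}|x|^{-\sigma}\big\|_{L^1\to L^\infty}\leq
C|t|^{-\frac N2-\sigma}$.
\end{Corollary}

A nonzero dipole has $\sigma<0$ by \cite[Lemma 2.1]{FMT}. Its flow therefore
has the free decay rate exactly for $p<N/|\sigma|$.

The regularity in Theorem \ref{t:1} cannot be lowered, and the loss caused by a
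rougher coefficient can be computed.

\begin{Theorem}\label{t:2}
Let $N\geq5$, $0\leq s<\frac{N-4}2$, and consider the estimate
\begin{equation}\label{eq:loss}
\big|e^{-it\La}(x,y)\big|\leq \frac C{|t|^{N/2}}
\Big(\frac{|x||y|}{|t|}\Big)^{\beta}\qquad\text{for }|x||y|\geq|t|>0.
\end{equation}
\begin{itemize}
\item[(i)] It holds with $\beta=\frac{N-4}2-s$ for every $a\in C^s(\Sp^{N-1})$
satisfying \eqref{eq:pos}. For $s=0$, $a\in L^\infty$ suffices.
\item[(ii)] If $0\leq\beta<\frac{N-4}2-s$, the coefficients $a$ satisfying
\eqref{eq:pos} and \eqref{eq:loss} form a meagre subset of $C^s(\Sp^{N-1};\R)$.
\end{itemize}
In particular, there are negative $a$ of arbitrarily small $C^s$ norm for which
$e^{-it\La}$ is unbounded from $L^1$ to $L^\infty$ for every $t\neq0$.
\end{Theorem}

Thus \eqref{eq:main} holds throughout the class of \cite{FMT} if and only if
$N\leq4$. For compactly supported potentials, Goldberg and Visan \cite{GV}
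showed that dispersion fails below $C^{(N-3)/2}$, and in particular for bounded
potentials in dimension four. Erdo\u gan and Green \cite{EG} proved that this
regularity suffices for $N=5,7$. The threshold found here is half a derivative
lower. The gain comes from homogeneity, which prevents the potential from
resonating with a wave in the radial direction.

The proof passes to the wave equation on the sphere, as in
\cite{CT,JZ1,JZ2}, and compares with the free kernel, as in \cite{FFFP1}. It
uses no parametrix. In section \ref{sec:bounded} we estimate the effect of a
bounded change of $a$ by integrating first in time, an idea of Beceanu and
Goldberg \cite{BG}. In section \ref{sec:holder} we approximate $a$ by
polynomials and exploit the symmetries that fix a point source, in the spirit of
Klainerman \cite{Kl}. Section \ref{sec:opt} proves optimality by a category
argument modeled on \cite{GV}. Magnetic potentials, several poles and lower
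order terms are not treated.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $n=N-1$, $\alpha=\frac{n-1}2$, $\Sp=\Sp^n$, and
$P_a=-\Delta_\Sp+\alpha^2-a$. On spherical harmonics of degree $j$,
$\sqrt{P_0}$ equals $j+\alpha$; we call this number their frequency.
\item[-] All coefficients $a$ are real and satisfy $\|a\|_\infty\leq A$ for a
fixed $A$. Implicit constants may depend on $N$ and $A$, but never on the points
$\theta,\omega\in\Sp$ or on the parameters $z,\tau,m$ below.
\item[-] $\ell$ is an exponent which may be taken arbitrarily large and may
change from line to line. Constants may depend on it.
\item[-] $D$ is the derivative with respect to $a$, and
$\hat\phi(\lambda)=\int\phi(t)e^{-i\lambda t}dt$.
\end{itemize}

\section{Reduction to the angular component}

Condition \eqref{eq:pos} says that $P_a\geq0$, and the least eigenvalue of
$\sqrt{P_a}$ is then $\alpha+\sigma$. Set $F_z(\nu)=e^{-i\pi\nu/2}J_\nu(z)$ and
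let $K_a(z;\theta,\omega)$ be the kernel of $F_z(\sqrt{P_a})$. Separation of
variables and Weber's integral \cite[10.22.67]{DLMF} give, for $t>0$,
\begin{equation}\label{eq:rep}
e^{-it\La}(x,y)=\frac{e^{i(|x|^2+|y|^2)/4t}}{2it\,(|x||y|)^\alpha}\,
K_a\Big(z;\frac x{|x|},\frac y{|y|}\Big),\qquad z=\frac{|x||y|}{2t},
\end{equation}
see \cite{FFFP1}. Negative times follow by complex conjugation. Hence
\eqref{eq:main} is equivalent to
$|K_a|\lesssim z^\alpha\min\{1,z\}^\sigma$. The free propagator shows that
$|K_0|=(2\pi)^{-N/2}z^\alpha$.

\begin{Lemma}\label{l:Q}
Let $k^2\geq2A+1$ and $Q_a=(1+k^{-2}P_a)^{-n}$. Then
$$
\|Q_a\|_{L^1\to L^2}\lesssim k^{n/2},\qquad
\|DQ_a[b]\|_{L^1\to L^2}\lesssim k^{n/2-2}\|b\|_\infty .
$$
Consequently, if $|f(\xi)|\leq(1+\xi/k^2)^{-2n}$ on the spectrum of $P_a$, the
kernel of $f(P_a)$ is $O(k^n)$.
\end{Lemma}

\begin{pf}
The heat kernels satisfy $0\leq e^{-rP_a}\leq e^{Ar}e^{-rP_0}$. By Duhamel's
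formula, the kernel of $De^{-rP_a}[b]$ is bounded in modulus by that of
$r\|b\|_\infty e^{Ar}e^{-rP_0}$. Insert these bounds and
$\|e^{-rP_0}\|_{L^1\to L^2}\lesssim r^{-n/4}$ into
$Q_a=\Gamma(n)^{-1}\int_0^\infty r^{n-1}e^{-r}e^{-rP_a/k^2}dr$. For the last
assertion, write $f(P_a)=Q_aBQ_a$ with $\|B\|\leq1$ and use duality.
\end{pf}

The eigenfunctions of $P_a$ are continuous, so rapidly decreasing functions of
$P_a$ have continuous kernels. Since $|J_\nu(z)|\leq(z/2)^\nu/\Gamma(\nu+1)$
and $\mu_1$ is simple, Lemma~\ref{l:Q} with a fixed $k$ gives, for any fixed $z_0$,
\begin{equation}\label{eq:small}
\begin{gathered}
|K_a|\lesssim z^{\alpha+\sigma}\quad\text{for }z\leq z_0,\\
K_a=c\,z^{\alpha+\sigma}\big(\psi_1(\theta)\psi_1(\omega)+o(1)\big)
\quad\text{as }z\to0,
\end{gathered}
\end{equation}
uniformly in $\theta,\omega$, with $c\neq0$. From now on $z\geq z_0$, with
$z_0$ large. The Schr\"odinger time has been scaled out, and $t$ will denote the
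time of the wave equation on $\Sp$.

Let $h_0\geq1$ be a constant depending only on $n$, to be fixed in section
\ref{sec:holder}. Let $\Theta\in C_c^\infty(-1,1)$ be even, with $\Theta=1$ on
$[-\frac12,\frac12]$. We set
\begin{gather*}
\tau_0=(h_0/z)^{1/2},\qquad
\Theta_z(t)=1-\Theta(t/\tau_0)-\Theta((\pi-t)/\tau_0),\\
G_z(a)=\frac1\pi\int_0^\pi\Theta_z(t)\,e^{-iz\cos t}\cos(t\sqrt{P_a})\,dt .
\end{gather*}
The operator $G_z(a)$ is defined whether or not $P_a\geq0$.

\begin{Lemma}\label{l:end}
If $P_a\geq0$, then $K_a(z;\theta,\omega)=G_z(a)(\theta,\omega)+O(z^\alpha)$.
\end{Lemma}

\begin{pf}
Schl\"afli's formula \cite[10.32.4]{DLMF} reads
$$
\pi F_z(\nu)=\int_0^\pi e^{-iz\cos t}\cos(\nu t)\,dt
-\sin(\pi\nu)\int_0^\infty e^{iz\cosh r-\nu r}\,dr .
$$
Let $E(\nu)$ be what remains after removing the part containing $\Theta_z$. By
Lemma \ref{l:Q} with $k=\sqrt z$, it suffices to prove that
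$|E(\nu)|\lesssim z^{-1/2}(1+\nu/\sqrt z)^{-4n}$.

For $\nu\leq\sqrt z$, this follows from $\tau_0\lesssim z^{-1/2}$ and van der
Corput's lemma. Let $\nu\geq\sqrt z$. The integral near $t=0$ extends evenly to
$\R$, and $4n$ integrations by parts give the bound. The other two terms add up to
$$
\frac12\sum_\pm e^{\pm i\pi\nu}\int_{\Lambda_\pm}
\Theta(\operatorname{Re}w/\tau_0)\,e^{iz\cos w}\,e^{\mp i\nu w}\,dw,
$$
where $\Lambda_\pm$ runs from $\mp i\infty$ to $0$ and then along the positive
real axis. The amplitude is holomorphic near the corner, so we may integrate by
parts $4n$ times without boundary terms. Its derivative of order $4n$ is
$O(z^{2n})$ on the real segment, and $O((\sqrt z+zr)^{4n}e^{4nr})$ at
$w=\mp ir$. Since $\nu\geq\sqrt z\geq8n$, the integral is
$O(z^{-1/2}(\sqrt z/\nu)^{4n})$.
\end{pf}

We decompose $G_z$ according to the distance of $t$ from $\{0,\pi\}$. For
$\tau=2^i\tau_0\leq1$, $i\geq0$, put
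$$
k=z\tau,\qquad h=k\tau=z\tau^2,\qquad \Ne=k^{n-1}h^{-\ell}.
$$
Then $h_0\leq h\leq k$ and $z^\alpha=k^{n-1}h^{-\alpha}$. Hence, for
$0\leq s\leq\alpha-1$,
\begin{equation}\label{eq:sums}
\sum_\tau\Ne\lesssim z^\alpha,\qquad
\sum_\tau k^{n-2}h^{-s}\lesssim z^{n-2-s}.
\end{equation}

We call $\phi=\chi e^{-iz\cos t}$ a \emph{packet} at scale $\tau$ if
$|\chi^{(l)}|\leq C_l\tau^{-l}$ for all $l$, and $\chi$ is supported in a
subinterval of $(0,\pi)$ on which $\tau/4\leq\sin t\leq2\tau$. Such an interval
has length $O(\tau)$. If $\phi$ is a packet, so is $k^{-1}\phi'$. For a packet
$\phi$ we define
$$
T_\phi(a)=k\int\phi(t)\,\frac{\sin(t\sqrt{P_a})}{\sqrt{P_a}}\,dt .
$$
By a dyadic partition of $\Theta_z$ and one integration by parts, $G_z(a)$ is a
sum of operators $T_\phi(a)$, with at most two packets for each $\tau$.

We record three properties of packets. First, the identity
$e^{-iz\cos t}=(iz\sin t)^{-1}\partial_te^{-iz\cos t}$ gives
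\begin{equation}\label{eq:prim}
\phi=k^{-1}\phi_1'+h^{-1}\phi_2,\qquad\text{and by iteration}\qquad
\phi=k^{-2}\phi_3''+h^{-\ell}\phi_4,
\end{equation}
with packets $\phi_1,\dots,\phi_4$. Second, let
$\mathcal B=\{\lambda:k/8\leq|\operatorname{Re}\lambda|\leq4k\}$. By
nonstationary phase,
\begin{equation}\label{eq:off}
|\hat\phi(\lambda)|\lesssim\tau\,(h+\tau|\lambda|)^{-\ell}\qquad\text{for }
\lambda\notin\mathcal B,\quad|\operatorname{Im}\lambda|\leq\sqrt A+1 .
\end{equation}
On the line $\Gamma=\R+i(\sqrt A+1)$, this bound and Plancherel's theorem yield
\begin{equation}\label{eq:L1}
\int_{\Gamma\cap\mathcal B}|\hat\phi|\lesssim h^{1/2}=kz^{-1/2},\qquad
\int_{\Gamma\setminus\mathcal B}|\hat\phi|\lesssim h^{-\ell}.
\end{equation}
Third, $|\hat\phi|\lesssim z^{-1/3}$ on $\R$ by van der Corput's lemma, because
the second and third derivatives of $\cos t$ never vanish together.

The last tool describes the concentration of free waves on the light cone. Let
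$Y_j^\kappa=(j+\kappa)C_j^\kappa$ for $\kappa>0$, where $C^\kappa_j$ is the
Gegenbauer polynomial, and let $Y_j^0(\cos d)=\cos jd$. The projection onto
harmonics of degree $j$ has kernel $c_nY_j^\alpha(\theta\cdot\omega)$. Moreover,
\begin{equation}\label{eq:descent}
(Y^\kappa_{j+1})'=c_\kappa Y_j^{\kappa+1},\qquad c_\kappa\neq0 .
\end{equation}

\begin{Lemma}\label{l:cone}
Let $2\kappa$ be a nonnegative integer and $\zeta\in C_c^\infty(0,\infty)$. For
$L>0$ and $0<d<\pi$,
$$
\int_0^{2\pi}\Big|\sum_j\zeta\Big(\frac{j+\kappa}L\Big)
e^{\pm i(j+\kappa)t}\,Y_j^\kappa(\cos d)\Big|\,dt
\leq C\Big(\frac L{\sin d}\Big)^{\kappa}.
$$
The constant depends only on $\kappa$, the support of $\zeta$, and bounds for
finitely many derivatives of $\zeta$.
\end{Lemma}

\begin{pf}
For $\kappa=0$, use Poisson summation. Let $\kappa>0$. By parity we may assume
$d\leq\pi/2$. By the Mehler--Dirichlet formula \cite[18.10.1]{DLMF}, the sum
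equals $c\,(\sin d)^{1-2\kappa}(H*g)(t)$, where
\begin{gather*}
H(t)=\sum_j\zeta\Big(\frac{j+\kappa}L\Big)Y_j^\kappa(1)e^{\pm i(j+\kappa)t},\\
g(t)=(\cos t-\cos d)^{\kappa-1}\ \text{ for }|t|<d,\qquad
g(t)=0\ \text{ otherwise}.
\end{gather*}
The factor $Y_j^\kappa(1)$ is a polynomial in $j$ of degree $2\kappa$. By
Poisson summation, for each $l\geq0$ the function $H$ is the $l$-th derivative
of a function whose $L^1$ norm on any interval of length $2\pi$ is
$O(L^{2\kappa-l})$.

We have $|g^{(l)}(t)|\lesssim d^{\kappa-1}(d-|t|)^{\kappa-1-l}$. Split
$g=g_1+g_2$ smoothly at distance $1/L$ from $\pm d$, with $g_1=g$ if
$d\leq2/L$. Then $\|g_1\|_1\lesssim d^{\kappa-1}L^{-\kappa}$, and
$\|g_2^{(l)}\|_1\lesssim d^{\kappa-1}L^{l-\kappa}$ for $l>\kappa$. Thus
$\|H*g\|_{L^1(0,2\pi)}\lesssim d^{\kappa-1}L^\kappa$.
\end{pf}

\section{Bounded coefficients}\label{sec:bounded}

For $\lambda\in\Gamma$, the resolvent $R_a=(P_a-\lambda^2)^{-1}$ satisfies
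$\|R_a\|\lesssim|\lambda|^{-1}$ on $L^2$. Since packets are supported in $t>0$,
\begin{equation}\label{eq:res}
T_\phi(a)=\frac k{2\pi}\int_\Gamma\hat\phi\,R_a\,d\lambda,\qquad
DT_\phi(a)[b]=\frac k{2\pi}\int_\Gamma\hat\phi\,R_abR_a\,d\lambda .
\end{equation}

\begin{Proposition}\label{p:lip}
Let $\phi$ be a packet and $\theta,\omega\in\Sp$. There is a linear functional
$\mathcal M$ on $L^\infty(\Sp)$, independent of $a$, such that
\begin{align}
|DT_\phi(a)[b](\theta,\omega)-\mathcal M(b)|
&\lesssim(z^{-1/3}k^{n-2}+\Ne)\|b\|_\infty,\label{eq:lin}\\
|\mathcal M(b)|&\lesssim(k^{n-2}+\Ne)\|b\|_\infty.\label{eq:M}
\end{align}
In particular,
\begin{equation}\label{eq:lip}
|T_\phi(a)(\theta,\omega)-T_\phi(a')(\theta,\omega)|
\lesssim(k^{n-2}+\Ne)\|a-a'\|_\infty .
\end{equation}
\end{Proposition}

\begin{pf}
Assume $\|b\|_\infty=1$. The function
$\tilde\phi=(1-k^{-2}\partial_t^2)^{2n}\phi$ is a packet, and
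$$
T_\phi(a)=Q_aT_{\tilde\phi}(a)Q_a .
$$
We differentiate this product. Consider first the two terms containing $DQ_a$.
On eigenvalues $\nu^2$ of $P_a$ with $\nu\geq k/8$, the operator
$T_{\tilde\phi}(a)$ is $O(z^{-1/3})$. On the other eigenvalues it is
$O(k\tau h^{-\ell})$ by nonstationary phase. By Lemma \ref{l:Q}, these two terms
have kernels $O(k^{n-2}(z^{-1/3}+h^{-\ell}))$.

In the remaining term we replace both factors $Q_a$ by $Q_0$. By \eqref{eq:res}
and \eqref{eq:L1}, $\|DT_{\tilde\phi}(a)[b]\|\lesssim z^{-1/2}+kh^{-\ell}$. By
Lemma \ref{l:Q}, the error is $O(z^{-1/2}k^{n-2}+\Ne)$. With
$g_\omega=Q_0\delta_\omega$, we are left with
$$
\frac k{2\pi}\int_\Gamma\hat{\tilde\phi}(\lambda)
\int_\Sp b\,(R_ag_\omega)(R_ag_\theta)\,d\eta\,d\lambda .
$$
Define $\mathcal M(b)$ to be this expression for $a=0$. Expanding in spherical
harmonics,
$$
\|R_0g_\omega\|_2^2\lesssim\sum_j
\frac{(j+\alpha)^{n-1}(1+j/k)^{-4n}}
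{(j+|\lambda|)^2\,\big(1+\big|j+\alpha-|\operatorname{Re}\lambda|\big|\big)^2}
\lesssim
\begin{cases}k^{n-3},&\lambda\in\Gamma\cap\mathcal B,\\
k^{n-2},&\lambda\in\Gamma.\end{cases}
$$
Moreover,
$\|R_ag_\omega-R_0g_\omega\|_2=\|R_aaR_0g_\omega\|_2
\lesssim|\lambda|^{-1}\|R_0g_\omega\|_2$.
By \eqref{eq:L1}, replacing $R_a$ by $R_0$ costs $O(z^{-1/2}k^{n-2}+\Ne)$. This
proves \eqref{eq:lin}.

To prove \eqref{eq:M}, write $\tilde\phi=k^{-2}\phi_3''+h^{-\ell}\phi_4$ as in
\eqref{eq:prim}. By the bounds just obtained, the second term contributes
$O(\Ne)$. Let $U_\omega(t)=P_0^{-1/2}\sin(t\sqrt{P_0})g_\omega$. Since
$U_\omega(0)=0$, the first term contributes
\begin{multline*}
k^{-1}\int_0^\infty\!\!\int_0^\infty\phi_3''(t+t')
\int_\Sp b\,U_\omega(t)U_\theta(t')\,d\eta\,dt\,dt'\\
=k^{-1}\int_0^\infty\!\!\int_0^\infty\phi_3(t+t')
\int_\Sp b\,\partial_tU_\omega(t)\,\partial_tU_\theta(t')\,d\eta\,dt\,dt' .
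\end{multline*}
Let $d_1,d_2$ be the distances of $\eta$ from $\omega,\theta$. Summing Lemma
\ref{l:cone} over dyadic $L$ gives
$$
\int_0^\pi|\partial_tU_\omega(t,\eta)|\,dt
\lesssim\sum_L(1+L/k)^{-2n}\Big(\frac L{\sin d_1}\Big)^\alpha
\lesssim\Big(\frac k{\sin d_1}\Big)^\alpha .
$$
As $2\alpha<n$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:sin}
\int_\Sp(\sin d_1\sin d_2)^{-\alpha}\,d\eta\lesssim1 .
\end{equation}
The first term therefore contributes $O(k^{2\alpha-1})=O(k^{n-2})$, which proves
\eqref{eq:M}. Integration along the segment from $a'$ to $a$ gives \eqref{eq:lip}.
\end{pf}

\begin{pfn}{Theorem \ref{t:1} for $N=3,4$}
By \eqref{eq:small}, it remains to show that $|K_a|\lesssim z^\alpha$ for
$z\geq z_0$. Lemma \ref{l:end}, applied to $a$ and to $0$, and \eqref{eq:lip}
give
\begin{equation}\label{eq:s0}
|K_a|\lesssim z^\alpha+\sum_\tau k^{n-2}.
\end{equation}
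For $N=3$ the sum is $O(\log z)$ and $\alpha=\frac12$. For $N=4$ the sum is
$O(z)$ and $\alpha=1$.
\end{pfn}

\section{H\"older coefficients}\label{sec:holder}

Let $N\geq5$, so that $\alpha\geq\frac32$. Put $\gamma=\lfloor\alpha\rfloor$,
and note that $\gamma>\alpha-1$. Let $\Box=\partial_t^2+P_0$. For a
distribution $F$ on $\R\times\Sp$ supported in $t\geq0$, let $\mathcal RF$ be
the unique solution of $\Box W=F$ supported in $t\geq0$. Fix $\omega$ and set
$$
W_0=\mathcal R\delta_{(0,\omega)},\qquad
W_j=W_j[b_1,\dots,b_j]=\mathcal R(b_jW_{j-1}).
$$
Thus $W_0=P_0^{-1/2}\sin(t\sqrt{P_0})\delta_\omega$ for $t>0$. The $j$-th term
of the Born expansion of $T_\phi(a)(\theta,\omega)$ is
$\mathcal T_j(a,\dots,a)$, where
$$
\mathcal T_j(b_1,\dots,b_j)=k\int\phi(t)\,W_j(t,\theta)\,dt .
$$
The first step of the next proof shows that, for polynomial $b_i$, this is a
smooth function of $\theta$.

\begin{Proposition}\label{p:multi}
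There is $c_*=c_*(n)\in(0,1)$ with the following property. Let
$1\leq j\leq2n+1$ and $1\leq m\leq c_*h$. Let $b_1,\dots,b_j$ be polynomials on
$\Sp$ of degree at most $m$, with $\|b_i\|_\infty\leq1$. Then
\begin{equation}\label{eq:multi}
|\mathcal T_j(b_1,\dots,b_j)|\lesssim k^{n-2}(m/h)^\gamma+\Ne .
\end{equation}
\end{Proposition}

\begin{pf}
In Steps 1 and 2 we allow more general $b_i(t,x)$, still bounded by $1$: they
are polynomials of degree at most $m+\gamma$ in $x$ and trigonometric
polynomials of degree at most $\gamma$ in $t$. We choose $c_*$ so small that
$j(m+2\gamma)\leq k/256$.

\medskip\noindent{\bf Step 1: only frequencies comparable to $k$ matter.}
Using smooth functions of $\sqrt{P_0}$, split $\delta_\omega$ into
\begin{itemize}
\item[-] a low part, with frequencies at most $k/64$;
\item[-] a middle part, with frequencies in $[k/128,64k]$;
\item[-] high parts, with frequencies in $[L/2,2L]$, for $L=2^ik\geq64k$.
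\end{itemize}
For each part, extend the corresponding $W_j$ to all $t\in\R$ by solving the
same Cauchy problems. Multiplication by $b_i$ shifts spatial frequencies by at
most $m+\gamma$ and time frequencies by at most $\gamma$. Hence $W_j$ is a
finite sum of terms $t^le^{i\lambda t}Y(x)$, with $Y$ a spherical harmonic. For
the low part, both $|\lambda|$ and the frequency of $Y$ are at most $k/32$. For
a high part, both lie in $[L/4,4L]$.

Put $L=k$ for the low part. We have $\|W_0(t)\|_2\lesssim L^{n/2-1}$, and a
polynomial $f$ of degree $O(L)$ satisfies
$\|f\|_\infty\lesssim L^{n/2}\|f\|_2$. Therefore
$\|W_j(t)\|_\infty\lesssim(1+|t|)^jL^{n-1}$.

In $\int\phi W_j\,dt$ we may multiply $\hat\phi$ by a smooth cutoff at scale $L$
which equals $1$ near the time frequencies of $W_j$ and vanishes on
$\mathcal B$. Call the resulting function $\phi_L$. If
$t_0\in\operatorname{supp}\phi$, then $\tau^{-l}(t-t_0)^l\phi$ is a packet for
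each $l$. Thus \eqref{eq:off} and $L\geq1/\tau$ imply
$$
|\phi_L(t)|\lesssim(\tau L)^{-\ell}(1+|t-t_0|/\tau)^{-\ell}.
$$
The low and high parts together contribute at most
$C\sum_Lk\tau(\tau L)^{-\ell}L^{n-1}\lesssim\Ne$. The rapid decay in $L$ also
proves the smoothness in $\theta$.

In Steps 2 and 3, $W_j$ denotes the contribution of the middle part. Its spatial
frequencies, and those of all $W_i$ with $i<j$, lie in $[k/256,65k]$.

\medskip\noindent{\bf Step 2: the bound without gain.} We claim that
\begin{equation}\label{eq:basic}
|\mathcal T_j|\lesssim k^{n-2}+\Ne .
\end{equation}
Each application of $\mathcal R$ gains a factor $k^{-1}$, so
\begin{equation}\label{eq:L2}
\|W_j(t)\|_2\lesssim k^{n/2-1-j}\qquad\text{for }0\leq t\leq\pi .
\end{equation}
Hence $\|W_j(t)\|_\infty\lesssim k^{n-1-j}$, which gives \eqref{eq:basic} for
$j\geq2$. For $j=1$ we may insert a frequency cutoff into $\mathcal R$ and write
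\begin{equation}\label{eq:W1}
W_1(t,\theta)=\int_0^t\!\!\int_\Sp U^*(t-t',\theta\cdot\eta)\,b_1(t',\eta)\,
U(t',\omega\cdot\eta)\,d\eta\,dt' .
\end{equation}
Here $U$ and $U^*$ have the form
$$
k^{-1}\sum_i\zeta\Big(\frac{i+\alpha}k\Big)\sin((i+\alpha)t)\,Y_i^\alpha(\cdot),
\qquad\zeta\in C_c^\infty(0,\infty).
$$
By Lemma \ref{l:cone}, their $L^1_t$ norms are
$O(k^{\alpha-1}(\sin d_1)^{-\alpha})$ and $O(k^{\alpha-1}(\sin d_2)^{-\alpha})$.
Now \eqref{eq:sin} gives \eqref{eq:basic}.

\medskip\noindent{\bf Step 3: gain away from the axis.}
We return to the $b_i$ of the statement. Write
$\theta=\cos d\,\omega+\rho\,e$, where $\rho=\sin d$ and $e\perp\omega$ is a
unit vector. Suppose that $\rho\geq\tau/8$.

Let $j\geq2$. Rotations fixing $\omega$ commute with $P_0$ and leave
$\delta_\omega$ invariant. Therefore, on each parallel
$\xi\mapsto\cos d\,\omega+\sin d\,\xi$, $\xi\in\Sp^{n-1}$, the function $W_j(t)$
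is a polynomial in $\xi$ of degree at most $jm$. It follows that
$$
|W_j(t,\theta)|^2\lesssim m^{n-1}I(d),\qquad
I(d):=\int_{\Sp^{n-1}}|W_j(t,\cos d\,\omega+\sin d\,\xi)|^2d\xi .
$$
The function $I(d)\sin^{n-1}d$ is a trigonometric polynomial of degree $O(k)$,
with $L^1(-\pi,\pi)$ norm $2\|W_j(t)\|_2^2$. Its supremum is thus
$O(k\|W_j(t)\|_2^2)$. By \eqref{eq:L2},
$$
k\int|\phi|\,|W_j(t,\theta)|\,dt\lesssim
k\tau\,k^{1/2}(m/\rho)^\alpha k^{n/2-1-j}
=\tau k^{n-j}\Big(\frac m{k\rho}\Big)^\alpha\lesssim k^{n-2}(m/h)^\gamma .
$$

Let $j=1$. In \eqref{eq:W1} put $\eta=\cos d_1\,\omega+\sin d_1\,\xi$ and
$y=\xi\cdot e$, so that
$$
\theta\cdot\eta=\cos d\cos d_1+\rho\sin d_1\;y .
$$
For fixed $d_1$, integration in $\xi$ reduces to integration in $y$ against
$B(y)=\bar b(y)(1-y^2)_+^{\alpha-1}$. Here $\bar b$ is a polynomial of degree at
most $m$, uniformly bounded on $[-1,1]$.

By \eqref{eq:descent}, $U^*(t,\cdot)$ is the $\gamma$-th derivative of a sum
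$V(t,\cdot)$ of the same form, with Gegenbauer index
$\kappa=\alpha-\gamma\in\{0,\frac12\}$. Lemma \ref{l:cone} gives
$\|V(\cdot,\cos d_2)\|_{L^1_t}\lesssim k^{\kappa-1}(\sin d_2)^{-\kappa}$.
Integrating by parts $\gamma$ times in $y$, we obtain
\begin{equation}\label{eq:ibp}
k\Big|\int\phi W_1\,dt\Big|\lesssim\frac{k^{n-2}}{(k\rho)^\gamma}
\int_0^\pi\!\!\int_\R(\sin d_1)^\kappa(\sin d_2)^{-\kappa}\,
|B^{(\gamma)}|(dy)\,dd_1 .
\end{equation}
Bernstein's inequality gives $|\bar b^{(i)}(y)|\lesssim m^i(1-y^2)^{-i/2}$.
If $\kappa=0$, it follows that $B^{(\gamma)}$ is a measure of mass
$O(m^\gamma)$, possibly with atoms at $\pm1$. If $\kappa=\frac12$, it follows
that $|B^{(\gamma)}|\lesssim m^\gamma(1-y^2)^{-1/2}$. In the latter case we
regard $(d_1,\arccos y)$ as polar coordinates on $\Sp^2$. The double integral is
then at most $Cm^\gamma\int_{\Sp^2}(\sin d_1\sin d_2)^{-1/2}\lesssim m^\gamma$.
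In both cases \eqref{eq:ibp} yields \eqref{eq:multi}.

\medskip\noindent{\bf Step 4: gain near the axis.}
Suppose that $\rho<\tau/8$, and let $W_j$ be the full distribution again. Choose
coordinates $x_0,\dots,x_n$ with $x_0=x\cdot\omega$. Put $f_0(t)=\sin t$ and
$f_i(t)=\cos t$ for $i\geq1$, and define
$$
X_i=f_i(t)\,x_i\,\partial_t-f_i'(t)\,\nabla_\Sp x_i\cdot\nabla_\Sp,\qquad
w_i=f_i'(t)\,x_i,\qquad Z_i=X_i+\alpha w_i .
$$
These are conformal symmetries of $\Box$. Indeed, with
$\partial_i=\nabla_\Sp x_i\cdot\nabla_\Sp$ we have
$[\Delta_\Sp,x_i]=2\partial_i-nx_i$ and
$[\Delta_\Sp,\partial_i]=(n-2)\partial_i-2x_i\Delta_\Sp$. Together with
$f_i''=-f_i$, this gives
$$
\Box Z_i=(Z_i+2w_i)\Box,\qquad\text{hence}\qquad
Z_i\mathcal R=\mathcal R(Z_i+2w_i).
$$
Every $X_i$ vanishes at $(0,\omega)$, so $Z_iW_0=c_iW_0$ for a constant $c_i$.
By induction,
\begin{equation}\label{eq:comm}
Z_iW_j[b_1,\dots,b_j]=c_iW_j[b_1,\dots,b_j]
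+\sum_{l=1}^jW_j[b_1,\dots,(X_i+2w_i)b_l,\dots,b_j].
\end{equation}
The operator $X_i+2w_i$ raises the degrees of $b_l$ in $x$ and in $t$ by at most
one. By Bernstein's inequality, it increases the supremum norm by a factor
$O(m)$.

Since $\sum_{i\geq0}x_i\nabla_\Sp x_i=0$, we also have
$$
\Big(\sin^2t-\sum_{i\geq1}x_i^2\Big)\partial_t
=x_0\sin t\;X_0-\cos t\sum_{i\geq1}x_iX_i .
$$
Take $x=\theta$ and $t$ in the support of a packet. The factor on the left is
then comparable to $\tau^2$. Thus $\partial_t=\tau^{-1}\sum_ie_i(t)X_i$, with
$|e_i^{(l)}|\lesssim\tau^{-l}$.

Combine this with the first identity in \eqref{eq:prim} and with
\eqref{eq:comm}. We find that $\mathcal T_j$ equals $m/h$ times a sum of
boundedly many expressions of the same kind, with new packets and new uniformly
bounded $b_l$. After $\gamma$ repetitions, the $b_l$ are still of the type
allowed in Step 2. Now \eqref{eq:basic} gives \eqref{eq:multi}.
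\end{pf}

We fix $h_0=1/c_*$.

\begin{Proposition}\label{p:holder}
Let $0<s\leq\alpha-1$ and $a\in C^s(\Sp)$. Then, with a constant depending also
on $s$ and $\|a\|_{C^s}$,
$$
|T_\phi(a)(\theta,\omega)-T_\phi(0)(\theta,\omega)|
\lesssim k^{n-2}h^{-s}+\Ne .
$$
\end{Proposition}

\begin{pf}
By Jackson's theorem on the sphere \cite{Ra}, there are real polynomials $a_m$
of degree at most $m$ with $\|a-a_m\|_\infty\lesssim m^{-s}$. We enlarge $A$ so
that it bounds all of them. Let $m_0$ be the largest power of $2$ not exceeding
$c_*h$, and put $a'=a_{m_0}$. By \eqref{eq:lip}, it suffices to prove the
estimate with $a'$ in place of $a$.

In \eqref{eq:res} we insert the expansion
$$
R_{a'}=\sum_{j=0}^{2n+1}R_0(a'R_0)^j+(R_0a')^{n+1}R_{a'}(a'R_0)^{n+1}.
$$
The term $j=0$ gives $T_\phi(0)$. For $j\geq1$, write
$\mathcal T_j(a',\dots,a')$ as $\mathcal T_j(a_1,\dots,a_1)$ plus the differences
$$
\mathcal T_j(a_m,\dots,a_m)-\mathcal T_j(a_{m/2},\dots,a_{m/2}),
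\qquad m=2,4,\dots,m_0 .
$$
By multilinearity, each difference is a sum of $j$ terms containing the factor
$a_m-a_{m/2}=O(m^{-s})$. Since $\gamma>s$, Proposition \ref{p:multi} gives
$$
|\mathcal T_j(a',\dots,a')|\lesssim
\sum_mm^{-s}\big(k^{n-2}(m/h)^\gamma+\Ne\big)\lesssim k^{n-2}h^{-s}+\Ne .
$$

It remains to bound the last term of the expansion. Split $\delta_\omega$ at
frequency $C(|\lambda|+m_0)$, with $C$ large. On the low part, use
$\|R_0\|\lesssim|\lambda|^{-1}$. On a higher dyadic part of frequency $L$, all
intermediate frequencies are comparable to $L$, so each $R_0$ is $O(L^{-2})$.
This gives
$$
\|(a'R_0)^{n+1}\delta_\omega\|_2\lesssim m_0^{n/2}|\lambda|^{-n/2-1}.
$$
The last term thus has kernel $O(h^n|\lambda|^{-n-3})$. By \eqref{eq:L1}, its
contribution is $O(1+kh^{-\ell})$, which is admissible.
\end{pf}

\begin{pfn}{Theorem \ref{t:1} for $N\geq5$ and of Theorem \ref{t:2}(i)}
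Let $0\leq s\leq\alpha-1=\frac{N-4}2$. For $s>0$ we combine Lemma \ref{l:end},
Proposition \ref{p:holder} and \eqref{eq:sums}. For $s=0$ we use \eqref{eq:s0}.
In both cases,
$$
|K_a|\lesssim z^\alpha+z^{n-2-s}\lesssim z^{\alpha+\frac{N-4}2-s}
\qquad\text{for }z\geq z_0 .
$$
Both statements now follow from \eqref{eq:rep} and \eqref{eq:small}.
\end{pfn}

\begin{pfn}{Corollary \ref{c:1}}
By scaling we may take $t=\frac12$. The weighted estimate follows directly from
\eqref{eq:main}. The case $\sigma\geq0$ follows by interpolation with the $L^2$
bound.

Let $\sigma<0$ and $2\leq p<N/|\sigma|$. The part of the kernel supported in
$|x||y|\leq1$ is bounded by $C(|x||y|)^\sigma$. The function
$r^{\sigma+N/p}$ belongs to $L^{p/2}((0,1),dr/r)$. By Young's inequality on the
multiplicative group $(0,\infty)$, this part maps $L^{p'}$ to $L^p$. In
particular it is bounded on $L^2$, because $|\sigma|<N/2$. The other part is
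therefore bounded on $L^2$. It also maps $L^1$ to $L^\infty$, and we conclude by
interpolation.

Conversely, take $f=e^{-i|y|^2/2}f_0$ with
$0\leq f_0\in C_c^\infty(\R^N\setminus\{0\})$, $f_0\not\equiv0$. By
\eqref{eq:rep} and \eqref{eq:small}, $|e^{-i\La/2}f(x)|\geq c|x|^\sigma$ near
$0$. This function is not in $L^p$ if $p\geq N/|\sigma|$.
\end{pfn}

\section{Optimality of the regularity}\label{sec:opt}

Let $N\geq5$. Fix $\omega$ and write $g_z(a)=G_z(a)(\omega,\omega)$. We perturb
$a$ by a coefficient that reflects waves back to their source in phase.

\begin{Lemma}\label{l:back}
There are smooth real functions $b_z$ on $\Sp$, with
$\|b_z\|_{C^s}\leq C_sz^s$ for all $s\geq0$, such that the following holds. If
$z$ is large, $\varepsilon>0$, and both $a$ and $a+\varepsilon b_z$ are bounded
by $A$, then
$$
|g_z(a+\varepsilon b_z)-g_z(a)|\geq c\,\varepsilon z^{n-2},
$$
with $c>0$ independent of $a,\varepsilon,z$.
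\end{Lemma}

\begin{pf}
Apply \eqref{eq:lin} at $0$ and along the segment from $a$ to $a+b$, and sum
over $\tau$. We get
\begin{equation}\label{eq:taylor}
g_z(a+b)-g_z(a)=Dg_z(0)[b]+O\big((z^{n-7/3}+z^\alpha)\|b\|_\infty\big).
\end{equation}
Since $n\geq4$, the error is $o(z^{n-2})\|b\|_\infty$.

Let $b=b(d)$ be a smooth function of the distance $d$ from $\omega$, supported
in $(\pi/8,\pi/6)$. Let $H_r(y)=y_+^r/\Gamma(r+1)$, continued analytically in
$r$. Recall that $H_r*H_{r'}=H_{r+r'+1}$ and $H_{-1-l}=\delta^{(l)}$. For
$0<t<\pi$, the kernel of $P_0^{-1/2}\sin(t\sqrt{P_0})$ at distance $d$ is
$$
E_d(t)=c\,H_{-\alpha}(\cos d-\cos t),\qquad c\neq0 .
$$
This is the classical formula for $n=2,3$, see \cite[Chapter 8]{Tay}, and it
follows for larger $n$ from \eqref{eq:descent}. We set $E_d(t)=0$ for $t\leq0$.
By Duhamel's formula,
$$
Dg_z(0)[b]=\frac{|\Sp^{n-1}|}\pi\int b(d)\sin^{n-1}d
\int_0^\pi\Theta_z(t)\,e^{-iz\cos t}\,\partial_t(E_d*E_d)(t)\,dt\,dd .
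$$
For $t\leq\pi$, the convolution involves only times in $[d,\pi-d]$. There
$\cos d-\cos t$ equals $t-d$ times a smooth positive function, whose value at
$t=d$ is $\sin d$. Expanding this function at $t=d$ and using $2\alpha=n-1$, we
find
$$
\partial_t(E_d*E_d)=\frac{c^2}{\sin^{n-1}d}\,\delta^{(n-2)}(t-2d)
+\sum_{l<n-2}c_l(d)\,\delta^{(l)}(t-2d)+r_d(t),
$$
with $c_l$ and $r_d$ uniformly bounded. Consequently, for some $c'\neq0$,
$$
Dg_z(0)[b]=c'z^{n-2}\int b(d)\,(\sin2d)^{n-2}e^{-iz\cos2d}\,dd
+O(z^{n-3}\|b\|_\infty).
$$
Take $b_z(d)=\zeta(d)\cos(z\cos2d)$, with
$0\leq\zeta\in C_c^\infty(\pi/8,\pi/6)$ and $\zeta\not\equiv0$. As $z\to\infty$,
the last integral tends to $\frac12\int\zeta(d)(\sin2d)^{n-2}dd>0$. The lemma
follows from \eqref{eq:taylor}.
\end{pf}

\begin{pfn}{Theorem \ref{t:2}(ii)}
It suffices to work in the open set
$\mathcal O=\{a\in C^s:\|a\|_\infty<A\}$, for each integer $A$. For
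$M=1,2,\dots$ let
$$
\mathcal E_M=\{a\in\mathcal O:\ |g_z(a)|\leq Mz^{\alpha+\beta}
\text{ for all }z\geq z_0\}.
$$
By \eqref{eq:lip}, $\mathcal E_M$ is closed in $\mathcal O$. By \eqref{eq:rep}
and Lemma \ref{l:end}, every $a\in\mathcal O$ satisfying \eqref{eq:pos} and
\eqref{eq:loss} lies in some $\mathcal E_M$.

Suppose that $a$ is an interior point of $\mathcal E_M$. For a small fixed
$\varepsilon>0$, we then have $a+\varepsilon z^{-s}b_z\in\mathcal E_M$ for all
large $z$. Lemma \ref{l:back} gives
$c\,\varepsilon z^{n-2-s}\leq2Mz^{\alpha+\beta}$. This is impossible, because
$n-2-s-\alpha=\frac{N-4}2-s>\beta$. Hence each $\mathcal E_M$ is nowhere dense.

Finally, the negative coefficients of small $C^s$ norm form a nonempty open set
and satisfy \eqref{eq:pos}. By Baire's theorem, some of them violate
\eqref{eq:loss} with $\beta=0$. By \eqref{eq:rep}, their propagators have
continuous unbounded kernels for every $t\neq0$. They therefore do not map $L^1$
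to $L^\infty$.
\end{pfn}

\end{document}
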